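\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\TT{\mathcal{T}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}^h_{\infty}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rbr}[1]{\left( {#1} \right)}
\newcommand{\cbr}[1]{\left\{ {#1} \right\}}

\begin{document}

\title{The Fourier Spectrum Threshold for Distance Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the threshold $\TT_d(\theta)$ above which the Fourier spectrum of a measure on $\RR^d$
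forces the distance set of its support to have Hausdorff dimension $1$.
Fraser and Pham conjectured that $\TT_d(\theta)=\theta d/2+1-\theta$.
We disprove this conjecture in every dimension $d \geq 325$.
We also find the true size of the threshold: up to an additive error of $3$,
the difference $\TT_d(\theta)-\theta d/2$ lies between
$\min\{\theta d/2,1/(16\theta)\}$ and $\min\{\theta d/2,1/(2\theta)\}$.
Thus $\TT_d(\theta)=\theta d+O(1)$ for $\theta \leq (8d)^{-1/2}$,
while $\TT_d(\theta)=\theta d/2+O(1/\theta)$ for all $\theta$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Hausdorff dimension of the distance sets
\[
D(E)=\cbr{|x-y| : x,y \in E}, \qquad D_x(E)=\cbr{|x-y| : y \in E}
\]
of a compact set $E \subseteq \RR^d$, where $d \geq 2$.

Falconer \cite{falconer} showed that $\dim_H D(E)$ can be less than $1$ for sets $E$ of
Hausdorff dimension arbitrarily close to $d/2$.
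His conjecture that $\dim_H E>d/2$ forces $D(E)$ to have positive measure is the subject
of the recent preprint \cite{openai}, which gives a proof in all dimensions.
Hypotheses on the Fourier transform entered the problem with Mattila \cite{mattila-1987}.
Fraser \cite{fraser} expressed them in terms of the Fourier spectrum,
which records the decay of $L^p$ averages of the Fourier transform.
Fraser and Pham \cite{FP} then showed that such hypotheses can apply to sets of dimension
far below $d/2$, and they conjectured exactly how much decay is needed.
That conjecture is our subject.

We write $\mathcal{P}(\RR^d)$ for the set of compactly supported Borel probability measures on $\RR^d$,
and $\dim_F^{\theta}\mu$ for the Fourier spectrum of $\mu$ at $\theta \in (0,1]$;
see Section \ref{dimensions}.
We write $A \lesssim B$ if $A/B$ is bounded above by a constant.
Such constants may depend on dimensions, on exponents, and on a given measure,
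but never on a scale or on the stage of a construction.

\subsection{Main Results}

The threshold we study is
\[
\TT_d(\theta)=\sup\cbr{\dim_F^{\theta}\mu : \mu \in \mathcal{P}(\RR^d), \ \dim_H D(\supp \mu)<1}.
\]

\begin{conjecture}[Fraser and Pham {\cite[Conjecture 4.1]{FP}}]\label{conj}
If $\dim_F^{\theta}\mu \geq 1+(d/2-1)\theta$ for some $\theta$, then $\dim_H D(\supp\mu)=1$,
and this threshold is optimal. In particular, $\TT_d(\theta)-\theta d/2=1-\theta$.
\end{conjecture}

Our main theorem shows that this difference is unbounded and gives its order of growth.

\begin{theorem}\label{main}
For every $d \geq 4$ and every $\theta \in (0,1]$,
\[
\min\cbr{\frac{\theta d}{2},\frac{1}{16\theta}}-3
\ \leq \ \TT_d(\theta)-\frac{\theta d}{2} \ \leq \
\min\cbr{\frac{\theta d}{2},\frac{1}{2\theta}}+3.
\]
\end{theorem}

Theorem \ref{main} is derived from two more precise statements.
The first is a lower bound for pinned distance sets.

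\begin{theorem}\label{upper}
Let $\mu \in \mathcal{P}(\RR^d)$ and $0<\theta \leq 1/2$. Put
\[
r=\left\lceil \frac{1}{2\theta} \right\rceil, \qquad
\beta=\frac{1}{r}\rbr{\min\cbr{\dim_F^{\theta}\mu,\theta d}-\frac{\theta d}{2}}.
\]
The following hold for $\mu$-almost every $x$.
\begin{enumerate}[(a)]
\item $\dim_H D_x(\supp\mu) \geq \min\cbr{1,\beta}$.
\item If $\beta>1$, then $D_x(\supp\mu)$ has positive Lebesgue measure.
\end{enumerate}
\end{theorem}

The second, whose proof occupies most of the paper, supplies examples.

\begin{theorem}\label{lower}
Let $n \geq 9$ be an integer. If $d \geq n(n+1)/2$ and $0<\theta \leq 1/(2n+3)$, then
\[
\TT_d(\theta) \geq \frac{\theta d}{2}+\theta\,\frac{n^2-15n-38}{4}.
\]
\end{theorem}

\begin{corollary}
Conjecture \ref{conj} fails at $\theta=1/53$ for every $d \geq 325$.
It also fails whenever $8/d \leq \theta \leq 1/64$.
\end{corollary}

Indeed, $\TT_d(\theta)-\theta d/2 \geq 1>1-\theta$ in both cases.
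In the first case this is Theorem \ref{lower} with $n=25$,
and in the second it follows from Theorem \ref{main}.

We prove Theorem \ref{upper} in Section \ref{upper proof}.
In Section \ref{lower proof}, we reduce Theorems \ref{lower} and \ref{main} to two constructions,
which are carried out in Sections \ref{V proof} and \ref{L proof}.

\subsection{Dimensions and Energies}\label{dimensions}

General references for this section are \cite{fraser, Mat15}.
We put $\widehat{\mu}(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$.
For $\theta \in (0,1]$, the Fourier spectrum of $\mu \in \mathcal{P}(\RR^d)$ is
\[
\dim_F^{\theta}\mu=\sup\cbr{s>0 : \int_{\RR^d}|\widehat{\mu}(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi<\infty},
\]
with $\sup\emptyset=0$.
It equals the Sobolev dimension of $\mu$ at $\theta=1$ and tends to the Fourier dimension as $\theta \to 0$.
For $0<\alpha<d$, the $\alpha$-energy of a compactly supported finite measure $\mu$ on $\RR^d$ is
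\begin{align}\label{energy}
I_{\alpha}(\mu)=\iint |x-y|^{-\alpha}\,d\mu(x)\,d\mu(y)
=c_{d,\alpha}\int|\widehat{\mu}(\xi)|^2|\xi|^{\alpha-d}\,d\xi.
\end{align}
If $\mu \neq 0$ and $I_{\alpha}(\mu)<\infty$, then $\dim_H \supp\mu \geq \alpha$.
If $\mu \neq 0$ and $\widehat{\mu} \in L^2$, then $\supp\mu$ has positive Lebesgue measure.

\begin{lemma}\label{spectrum lemma}
Let $\mu \in \mathcal{P}(\RR^d)$ and $0<\sigma<d$. If $\dim_F^{\theta}\mu>\theta\sigma$, then
\begin{align}\label{ball bound}
\int_{|\xi| \leq R}|\widehat{\mu}(\xi)|^{2/\theta}\,d\xi \lesssim R^{d-\sigma}
\quad \text{for all } R \geq 1.
\end{align}
Conversely, \eqref{ball bound} implies $\dim_F^{\theta}\mu \geq \theta\sigma$.
\end{lemma}
\begin{proof}
If $s>\theta\sigma$ and $1 \leq |\xi| \leq R$, then $|\xi|^{s/\theta-d} \geq R^{\sigma-d}$.
This gives the first assertion. For the second, sum over dyadic annuli.
\end{proof}

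\begin{lemma}\label{pair lemma}
For every finite measure $\omega$ on $\RR^d$, every $R>0$, and every $\xi_0 \in \RR^d$,
\[
\int_{|\xi-\xi_0| \leq R}|\widehat{\omega}|^2
\ \lesssim \ R^d\,(\omega\times\omega)\cbr{(x,y) : |x-y| \leq 1/R}
\ \lesssim \ \int_{|\xi| \leq R}|\widehat{\omega}|^2,
\]
with constants depending only on $d$.
\end{lemma}
\begin{proof}
Fix a smooth even $\phi \geq 0$ supported in the unit ball, with $\widehat{\phi} \geq 0$ everywhere
and $\widehat{\phi} \geq 1$ on the unit ball. The two inequalities follow from
\begin{gather*}
\int|\widehat{\omega}(\xi)|^2\,\widehat{\phi}\rbr{\frac{\xi-\xi_0}{R}}d\xi
=R^d\iint\phi(R(x-y))\,e^{-2\pi i\xi_0\cdot(x-y)}\,d\omega(x)\,d\omega(y), \\
R^d\iint\widehat{\phi}(R(x-y))\,d\omega(x)\,d\omega(y)=\int|\widehat{\omega}(\xi)|^2\phi(\xi/R)\,d\xi.
\qedhere
\end{gather*}
\end{proof}

\subsection{Discussion of Theorem \ref{main}}

The earlier bounds on $\TT_d(\theta)$ are as follows;
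see \cite[Theorem 2.4, Corollary 2.8, Propositions 3.3 and 3.4]{FP}.

\begin{theorem}[Fraser and Pham]\label{FP thm}
Let $d \geq 4$ and $\theta \in (0,1]$.
\begin{enumerate}[(a)]
\item $\max\cbr{\theta d/2,1/2} \leq \TT_d(\theta) \leq \theta d+2$.
\item If $\theta \leq d^{-1/2}$, then $\TT_d(\theta) \leq \sqrt{d}$.
\item If $d^{-1/2} \leq \theta \leq 1/2$, then $\TT_d(\theta) \leq (\theta d+2)/(1+2\theta)$.
\item If $\theta \geq 1/2$, then $\TT_d(\theta) \leq \theta d/2+1$.
\end{enumerate}
\end{theorem}

When $\theta$ is small and $\theta d$ is large, these upper and lower bounds differ by a factor close to $2$.
Theorem \ref{main} shows that each is right in its own range.
For $\theta \leq (8d)^{-1/2}$, it gives $\TT_d(\theta) \geq \theta d-3$,
so the upper bound in (a) is sharp up to an additive constant.
When $\theta\sqrt{d} \to \infty$, it gives $\TT_d(\theta)=(1+o(1))\theta d/2$,
so the lower bound in (a) is asymptotically sharp.
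For example, at $\theta=1/4$ and $d \geq 16$, Theorem \ref{upper} replaces the bound $d/6+4/3$
of (c) by $d/8+2$.

The case $\theta=1/2$ of Theorem \ref{upper} is contained in \cite{FP}.
For smaller $\theta$, we apply H\"older's inequality in each variable of a bilinear
exponential integral before using orthogonality.
This device is classical for exponential sums; compare the double large sieve of
Bombieri and Iwaniec \cite{BI} and Bourgain's two-source extractor \cite{bourgain}.
Distance problems under $L^p$ Fourier hypotheses over finite fields are studied in \cite{CGKPTZ}.

The examples for Theorem \ref{lower} are products $V\times L$.
The set $V$ is the image of a lattice-based Cantor set, of the kind used by Falconer \cite{falconer},
under the Veronese map $v \mapsto vv^T$.
On a sphere, this map creates no new distances, but it makes iterated sumsets much larger.
We quantify this with the mean value theorem of Guo and Zhang \cite{GZ}.
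As a result, almost every coordinate occupied by $V$ contributes $\theta$ to the spectrum,
compared with $\theta/2$ in Falconer's example.
The set $L$ occupies the remaining coordinates at the rate $\theta/2$ and adds almost no distances.
It is built from Lenz's configuration of orthogonal spheres (see \cite{erdos}),
which was used for a pair of sets in \cite[Proposition 3.1]{FP}.

We do not determine $\TT_d(\theta)$ exactly; in particular, we do not close the gap
between the constants $1/16$ and $1/2$.
Our results also do not decide the conjectured formula for $d<325$,
for $\theta>1/53$, or at the endpoint $\theta=0$.

\section{Proof of Theorem \ref{upper}}\label{upper proof}

We may assume $\beta>0$. Choose $\sigma$ with
$\theta d/2<\theta\sigma<\min\{\dim_F^{\theta}\mu,\theta d\}$, so that \eqref{ball bound} holds.
Let $\mu_x$ be the image of $\mu$ under $y \mapsto |x-y|^2$, and put
\[
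M(t)=\int|\widehat{\mu_x}(t)|^2\,d\mu(x).
\]
We will show that
\begin{align}\label{M bound}
M(t) \lesssim |t|^{-(\theta\sigma-\theta d/2)/r} \quad \text{for } |t| \geq 1.
\end{align}

Let $R=2|t|$. Let $\omega$ be the image of $\mu\times\mu$ under $(y,y') \mapsto y-y'$,
and let $\omega_r$ be its $r$-fold convolution power.
Thus $\widehat{\omega}=|\widehat{\mu}|^2$ and $\widehat{\omega_r}=|\widehat{\mu}|^{2r}$.
We have $|x-y|^2-|x-y'|^2=|y|^2-|y'|^2-2x\cdot(y-y')$.
So expanding the square in $M(t)$ and integrating first in $x$ gives
\[
M(t) \leq \int|\widehat{\mu}(Rz)|\,d\omega(z).
\]
Now use H\"older's inequality, Fubini's theorem, and H\"older's inequality again (recall $1/\theta \geq 2$):
\begin{align*}
M(t)^{2r} &\leq \int|\widehat{\mu}(Rz)|^{2r}\,d\omega(z)
=\iint e^{-2\pi iRz\cdot w}\,d\omega_r(w)\,d\omega(z) \\
&=\int|\widehat{\mu}(Rw)|^2\,d\omega_r(w)
\leq \rbr{\int|\widehat{\mu}(Rw)|^{1/\theta}\,d\omega_r(w)}^{2\theta}.
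\end{align*}
Let $Q$ range over the half-open unit lattice cubes that meet $R\supp\omega_r$.
They all lie in a ball $|\xi| \leq CR$. By the Cauchy--Schwarz inequality,
\begin{align}\label{two sums}
M(t)^{2r} \leq \Big(\sum_Q\sup_Q|\widehat{\mu}|^{2/\theta}\Big)^{\theta}
\Big(\sum_Q\omega_r(R^{-1}Q)^2\Big)^{\theta}.
\end{align}

For the first sum, choose a smooth compactly supported $\psi$ equal to $1$ on $\supp\mu$.
Then $\widehat{\mu}=\widehat{\mu}*\widehat{\psi}$, and H\"older's inequality gives
$|\widehat{\mu}|^{2/\theta} \lesssim |\widehat{\mu}|^{2/\theta}*|\widehat{\psi}|$.
The function $\zeta \mapsto \sum_Q\sup_{\xi \in Q}|\widehat{\psi}(\xi-\zeta)|$ is $\lesssim 1$ everywhere
and $\lesssim |\zeta|^{-d-1}$ for $|\zeta| \geq 2CR$. Hence the first sum is
\[
\lesssim 1+\int_{|\zeta| \leq 2CR}|\widehat{\mu}(\zeta)|^{2/\theta}\,d\zeta \lesssim R^{d-\sigma}.
\]
The second sum is at most $(\omega_r\times\omega_r)\{|x-y| \leq \sqrt{d}/R\}$.
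By Lemma \ref{pair lemma}, and because $4r \geq 2/\theta$ and $|\widehat{\mu}| \leq 1$, this is
\[
\lesssim R^{-d}\int_{|\xi| \leq R}|\widehat{\mu}(\xi)|^{4r}\,d\xi \lesssim R^{-\sigma}.
\]
Therefore \eqref{two sums} gives $M(t)^{2r} \lesssim R^{\theta(d-2\sigma)}$, which is \eqref{M bound}.

Let $0<s<\beta$ with $s \leq 1$. We can choose $\sigma$ so that $(\theta\sigma-\theta d/2)/r>s$.
Then $\int M(t)|t|^{s-1}\,dt<\infty$, so
$\int|\widehat{\mu_x}(t)|^2|t|^{s-1}\,dt<\infty$ for $\mu$-almost every $x$.
For these $x$, the set $\supp\mu_x$ has Hausdorff dimension at least $s$,
and it has positive measure if $s=1$.
Taking square roots preserves both properties.
Letting $s$ increase to $\min\{1,\beta\}$ along a sequence proves (a), and taking $s=1$ proves (b). \qed

\section{Proofs of Theorems \ref{lower} and \ref{main}}\label{lower proof}

Squared distances add under Cartesian products, so we work with
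\[
\Delta(K,K')=\cbr{|x-y|^2 : x \in K,\ y \in K'}, \qquad \Delta(K)=\Delta(K,K).
\]
A gauge is a non-decreasing function $h:(0,\infty) \to (0,\infty)$ that tends to $0$ at $0$.
For $Z \subseteq \RR$, let $\HH(Z)$ be the infimum of $\sum_i h(|I_i|)$ over all countable
covers of $Z$ by bounded open intervals $I_i$.
This content is countably subadditive and vanishes on finite sets.

\begin{prop}\label{V prop}
Let $n \geq 9$, $N=n(n+1)/2$, and $\epsilon>0$.
There exist $\mu_V \in \mathcal{P}(\RR^N)$ with support $V$, a number $\kappa \in (0,1)$,
and a sequence $1>\delta_1>\delta_2>\cdots$ tending to $0$ such that
\begin{enumerate}[(a)]
\item for each $j$, $\Delta(V)$ can be covered by $\lesssim \delta_j^{-\kappa}$ intervals of length $\delta_j$,
\item $\int_{|\xi| \leq R}|\widehat{\mu_V}(\xi)|^{4n+6}\,d\xi \lesssim R^{4n+8+\epsilon}$ for all $R \geq 1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{L prop}
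Let $m \geq 2$, let $0<\alpha<m-1$, and let $h$ be a gauge.
There exists $\mu_L \in \mathcal{P}(\RR^{2m})$ with support $L$ such that
$I_{\alpha}(\mu_L)<\infty$ and $\HH(\Delta(L))=0$.
\end{prop}

\subsection{Proof of Theorem \ref{lower}}

Let $0<\epsilon<1$, and apply Proposition \ref{V prop}. Define a gauge by
$h(u)=\delta_j^{(1-\kappa)/2}$ for $\delta_{j+1}<u \leq \delta_j$ and $h(u)=1$ for $u>\delta_1$.
Let $m=\lfloor(d-N)/2\rfloor$.
If $m \geq 2$, apply Proposition \ref{L prop} with $\alpha=m-1-\epsilon$,
and regard $\mu_L$ as a measure on $\RR^{d-N} \supseteq \RR^{2m}$.
If $m \leq 1$, let $\mu_L$ be a point mass in $\RR^{d-N}$ with support $L$, and let $\alpha=0$.
In both cases, $\HH(\Delta(L))=0$, $\alpha \geq (d-N-3)/2-\epsilon$, and
\begin{align}\label{L2 bound}
\int_{|\xi| \leq R}|\widehat{\mu_L}(\xi)|^2\,d\xi \lesssim R^{d-N-\alpha} \quad \text{for } R \geq 1;
\end{align}
in the first case this follows from \eqref{energy}. Put $\mu=\mu_V\times\mu_L \in \mathcal{P}(\RR^d)$.

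We first bound the distance set. We have $\Delta(\supp\mu)=\Delta(V)+\Delta(L)$.
Cover $\Delta(L)$ by intervals $I_i$ with $\sum_i h(|I_i|)<1$, so that each has length at most $\delta_1$.
If $\delta_{j+1}<|I_i| \leq \delta_j$, then $\Delta(V)+I_i$ is covered by
$\lesssim \delta_j^{-\kappa}$ intervals of length $2\delta_j$.
The sum of the $(1+\kappa)/2$-th powers of these lengths is $\lesssim \delta_j^{(1-\kappa)/2}=h(|I_i|)$.
Since $\sum_i h(|I_i|)$ can be made arbitrarily small,
\[
\dim_H D(\supp\mu)=\dim_H\Delta(\supp\mu) \leq (1+\kappa)/2<1.
\]

Next we bound the spectrum. Since $2/\theta \geq 4n+6$,
Proposition \ref{V prop}(b) and \eqref{L2 bound} give \eqref{ball bound} with
\[
\sigma=N-4n-8-\epsilon+\alpha \geq \frac{d}{2}+\frac{n^2-15n-38}{4}-2\epsilon.
\]
Here $0<\sigma<d$, because $n \geq 9$.
By Lemma \ref{spectrum lemma}, $\TT_d(\theta) \geq \dim_F^{\theta}\mu \geq \theta\sigma$.
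Let $\epsilon \to 0$. \qed

\subsection{Proof of Theorem \ref{main}}

We begin with the upper bound. For $\theta>1/2$, use Theorem \ref{FP thm}(d).
For $\theta \leq 1/2$, let $r=\lceil 1/(2\theta)\rceil$.
If $r \leq \theta d/2$, Theorem \ref{upper} gives $\TT_d(\theta)-\theta d/2 \leq r$.
If $r>\theta d/2$, Theorem \ref{FP thm}(a) gives $\TT_d(\theta)-\theta d/2 \leq \theta d/2+2$.
In both cases, the bound is at most $\min\{\theta d/2,r\}+2$, which suffices.

Now we prove the lower bound. If $\theta>1/21$, or if $\theta \leq 1/21$ and $d<45$,
then $\min\{\theta d/2,1/(16\theta)\}<3$, and Theorem \ref{FP thm}(a) suffices.
Otherwise, let $n \geq 9$ be the largest integer allowed in Theorem \ref{lower}, and let
$y=\min\{\sqrt{2d},1/(2\theta)\}$. Then $y-5/2 \leq n \leq y$. Therefore
\[
\theta\,\frac{n^2-15n-38}{4} \geq \frac{\theta y^2}{4}-5\theta y-\frac{19\theta}{2}
\geq \frac{\theta y^2}{4}-3=\min\cbr{\frac{\theta d}{2},\frac{1}{16\theta}}-3.
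\]
This completes the proof. \qed

\section{Proof of Proposition \ref{V prop}}\label{V proof}

Identify $\RR^N$ isometrically with the space of real symmetric $n\times n$ matrices,
equipped with the inner product $\operatorname{tr}(XY)$.
Define $\Phi:\RR^n \to \RR^N$ by $\Phi(v)=vv^T$. Then
\begin{align}\label{veronese}
|\Phi(v)-\Phi(w)|^2=|v|^4+|w|^4-2(v\cdot w)^2.
\end{align}
The measure $\mu_V$ will be the image under $\Phi$ of a Cantor measure $\nu$ on $[0,1]^n$.
In Section \ref{construction}, we construct $\nu$ and prove part (a).
Part (b) is proved in Section \ref{fourier}.

\subsection{Proof of Proposition \ref{V prop}: Construction}\label{construction}

Fix $0<\eta \leq \epsilon$ such that $1/\eta$ is an integer and $1/\eta \geq 2nN$.
For a positive integer $q$, let $[q]=\{0,1,\ldots,q-1\}$.
We will choose a rapidly increasing sequence $(q_j)$ of powers of $2^{1/\eta}$, and we put
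\[
\ell_j=q_j^{-\eta}, \qquad \delta_j=q_j^{-2-4n\eta}.
\]
These numbers are powers of $1/2$. Dyadic cubes are taken half-open.
A \emph{cell of stage $j$} is a cube $z/q_j+[0,\delta_j)^n$ with $z \in [q_j]^n$.

Let $\nu_0$ be Lebesgue measure on $[0,1)^n$, and let $\delta_0=1$.
Suppose we have a probability measure $\nu_{j-1}$ on $[0,1)^n$ whose density is constant on
dyadic cubes of side $\delta_{j-1}$. Let $B$ be the maximum of this density.
Choose $q=q_j$ so large that $\ell=\ell_j$ satisfies
\[
\ell \leq \delta_{j-1}, \qquad 3nB\ell \leq q^{-\eta/2}.
\]
Let $Q$ be a dyadic cube of side $\ell$ with $\nu_{j-1}(Q)>0$.
It contains $(\ell q)^n$ points $z/q$ with $z \in [q]^n$,
and $|z|^2$ takes at most $3n\ell q^2$ values on them.
Choose a most frequent value, and let $A_Q$ be the set of those $z$ that attain it.
Spread the mass $\nu_{j-1}(Q)$ uniformly over the cells $z/q+[0,\delta_j)^n$ with $z \in A_Q$.
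Doing this for every such $Q$ defines $\nu_j$.
Each cell of stage $j$ receives mass at most
\begin{align}\label{cell mass}
B\ell^n\cdot\frac{3n\ell q^2}{(\ell q)^n} \leq q^{2-n-\eta/2}.
\end{align}

The supports of the $\nu_j$ decrease. Moreover,
\begin{align}\label{consistent}
\nu_i(Q)=\nu_j(Q) \quad \text{for all $i \geq j$ and all dyadic cubes $Q$ of side $\ell_{j+1}$.}
\end{align}
Hence the $\nu_j$ converge weakly to a probability measure $\nu$ supported in $\bigcap_j\supp\nu_j$.
Let $\mu_V=\Phi_*\nu$, so that $V=\Phi(\supp\nu)$.

Every point of $\supp\nu$ lies within $\sqrt{n}\,\delta_j$ of a point $z/q_j$ with $z \in \bigcup_Q A_Q$.
For $z,z'$ in this union, each of $|z|^2$ and $|z'|^2$ takes at most $\ell_j^{-n}=q_j^{n\eta}$ values,
and $z\cdot z'$ takes at most $nq_j^2$ values.
By \eqref{veronese}, $\Delta(V)$ is covered by $\lesssim q_j^{2+2n\eta}$ intervals of length $\delta_j$.
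This proves part (a), with $\kappa=(1+n\eta)/(1+2n\eta)$.

\begin{lemma}\label{cube lemma}
If $Q'$ is an axis-parallel cube of side $\rho \in [1/q_j,\ell_j]$, then $\nu_j(Q') \lesssim \rho^{n-2}$.
\end{lemma}
\begin{proof}
Write $q=q_j$. The cube $Q'$ meets $\lesssim 1$ dyadic cubes $Q$ of side $\ell_j$.
Fix one, and count the $z \in A_Q$ whose cell meets $Q'$.
There are $\lesssim (\rho q)^{n-2}$ choices for $z_3,\ldots,z_n$, and these determine $z_1^2+z_2^2$.
By the divisor bound for sums of two squares, there are then $\lesssim q^{\eta/2}$ choices for $(z_1,z_2)$.
Now apply \eqref{cell mass}.
\end{proof}

\subsection{Proof of Proposition \ref{V prop}: Fourier Estimates}\label{fourier}

For a probability measure $\gamma$ on $\RR^n$, a positive integer $k$, and $\rho>0$, define
\begin{align*}
S_{\gamma}(\xi)&=\widehat{\Phi_*\gamma}(\xi)=\int e^{-2\pi i\,v^T\xi v}\,d\gamma(v), \\
\EE_k(\gamma,\rho)&=\gamma^{2k}\Big\{(v_1,\ldots,v_{2k}) :
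\Big|\sum_{i=1}^k\big(\Phi(v_i)-\Phi(v_{k+i})\big)\Big| \leq \rho\Big\}.
\end{align*}
Lemma \ref{pair lemma}, applied to the $k$-fold convolution power of $\Phi_*\gamma$, gives
\begin{align}\label{moment}
\int_{|\xi-\xi_0| \leq R}|S_{\gamma}|^{2k} \lesssim R^N\EE_k(\gamma,1/R)
\lesssim \int_{|\xi| \leq R}|S_{\gamma}|^{2k}.
\end{align}

The plan is as follows. Because $\EE_k$ is monotone in the measure,
we may replace the selected lattice points by the full lattice, at the cost of a factor $q_j^2$ per variable.
For $R \leq q_j^2$, this leaves a Diophantine counting problem.
For larger $R$, we also need the oscillation inside each cell,
which we compute exactly after dominating the cells by Gaussians.
Finally, \eqref{consistent} transfers the estimates from $\nu_j$ to $\nu$.

The Diophantine input is the quadratic case of the main theorem of \cite{GZ}.

\begin{theorem}[Guo and Zhang]\label{GZ thm}
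Let $J_k(P)$ be the number of $(z_1,\ldots,z_{2k})$ with $z_i \in [P]^n$ such that
\[
\sum_{i=1}^k(z_i-z_{k+i})=0, \qquad \sum_{i=1}^k\big(\Phi(z_i)-\Phi(z_{k+i})\big)=0.
\]
For all $n,k \geq 1$ and $\eta>0$, with a constant independent of $P$,
\[
J_k(P) \lesssim P^{\eta}\Big(P^{kn}+\sum_{l=1}^nP^{(2k-1)l+n-l(l+2)}\Big).
\]
\end{theorem}

\begin{lemma}\label{count lemma}
Let $z_1,\ldots,z_{2n+4}$ be independent and uniformly distributed in $[P]^n$. For every $Y \geq 1$,
\[
\PP\Big(\Big|\sum_{i=1}^{n+2}\big(\Phi(z_i)-\Phi(z_{n+2+i})\big)\Big| \leq Y\Big)
\lesssim Y^NP^{-2N+\eta}.
\]
\end{lemma}
\begin{proof}
Take $k=n+2$ in Theorem \ref{GZ thm}.
The $l$-th exponent in the sum is $(2n+1)l-l^2+n$, which increases to $n(n+2)$ at $l=n$.
So $J_{n+2}(P) \lesssim P^{n(n+2)+\eta}$.
By the Cauchy--Schwarz inequality, the same bound holds when the right-hand sides of the system
are replaced by any integer vector and any integer matrix.
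There are $\lesssim P^n$ attainable vectors and $\lesssim Y^N$ symmetric integer matrices of norm at most $Y$.
Thus the probability is $\lesssim Y^NP^{n+n(n+2)+\eta}P^{-2n(n+2)}=Y^NP^{-n(n+1)+\eta}$.
\end{proof}

In the next three lemmas, $j \geq 1$ is fixed, and we write $q,\ell,\delta$ for $q_j,\ell_j,\delta_j$.

\begin{lemma}\label{low lemma}
If $1/\ell \leq R \leq q^2$, then $\int_{|\xi| \leq R}|S_{\nu_j}|^{4n+6} \lesssim R^{4n+8+\eta}$.
\end{lemma}
\begin{proof}
Let $P=\min\{q,\lceil R\rceil\}$. Then $1/q \leq 1/P \leq \ell$ and $P^2 \geq R$.
Round each $v$ down, coordinatewise, to a point $z/P$ with $z \in [P]^n$.
This moves $\nu_j$-almost every $v$ by at most $\sqrt{n}/R$.
That is clear if $P \geq R$, and if $P=q$ it holds because $\delta \leq q^{-2} \leq 1/R$.
By Lemma \ref{cube lemma}, the distribution of $z$ is $\lesssim P^2$ times the uniform distribution on $[P]^n$.
So Lemma \ref{count lemma}, with $Y$ a constant multiple of $P^2/R$, gives
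\[
\EE_{n+2}(\nu_j,1/R) \lesssim P^{2(2n+4)}(P^2/R)^NP^{-2N+\eta} \lesssim R^{4n+8+\eta-N}.
\]
Now use \eqref{moment} and $|S_{\nu_j}|^{4n+6} \leq |S_{\nu_j}|^{2n+4}$.
\end{proof}

Let $\gamma_0$ be the uniform probability measure on the union of all $q^n$ cells of stage $j$.
Let $\gamma_1$ be the probability measure with density
\[
q^{-n}\sum_{z \in [q]^n}\delta^{-n}\exp\rbr{-\pi|v-z/q|^2/\delta^2}.
\]
By \eqref{cell mass},
\begin{align}\label{domination}
\nu_j \leq q^2\gamma_0 \leq e^{\pi n}q^2\gamma_1.
\end{align}
Let $a=1/(2+4n\eta)$, so that $1/q=\delta^a$.
For $\xi \in \RR^N$ with eigenvalues $\lambda_1,\ldots,\lambda_n$, put
\[
W(\xi)=\prod_{i=1}^n(1+|\lambda_i|)^{-a}.
\]

\begin{lemma}\label{gauss lemma}
For all $\xi \in \RR^N$, $|S_{\gamma_1}(\xi)| \lesssim W(\delta\xi)$.
\end{lemma}
\begin{proof}
By continuity, we may assume that the eigenvalues $\lambda_i$ of $\xi$ are non-zero.
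Let $e_1,\ldots,e_n$ be corresponding orthonormal eigenvectors. Put
$x_i=\delta|\lambda_i|$ and $w_i=1/x_i+1/q$.
For real $c$ and $\lambda$, the Gaussian integral formula gives
\[
\left|\int_{\RR}\delta^{-1}e^{-\pi(u-c)^2/\delta^2}e^{-2\pi i\lambda u^2}\,du\right|
=(1+4\lambda^2\delta^4)^{-1/4}\exp\rbr{-\frac{4\pi\lambda^2\delta^2c^2}{1+4\lambda^2\delta^4}}.
\]
We apply this along each $e_i$. Since $(1+4\delta^2x_i^2)^{1/2}/(2x_i) \leq 1/(2x_i)+\delta \leq w_i$, we get
\[
|S_{\gamma_1}(\xi)| \lesssim \prod_{i=1}^n(1+\delta x_i)^{-1/2}\cdot
q^{-n}\sum_{z \in [q]^n}\prod_{i=1}^n\exp\rbr{-\frac{\pi(e_i\cdot z/q)^2}{w_i^2}}.
\]
If $u \in z/q+[0,1/q)^n$, then $(e_i\cdot u)^2 \leq 2(e_i\cdot z/q)^2+2nw_i^2$, because $w_i \geq 1/q$.
So the average over $z$ is
\[
\lesssim \int_{|u| \leq \sqrt{n}}\prod_{i=1}^n\exp\rbr{-\frac{\pi(e_i\cdot u)^2}{2w_i^2}}du
\lesssim \prod_{i=1}^n\min\{1,w_i\}.
\]
It remains to check that
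\[
(1+\delta x)^{-1/2}\min\{1,1/x+\delta^a\} \lesssim (1+x)^{-a} \quad \text{for } x>0.
\]
This is trivial for $x \leq 1$.
For $1 \leq x \leq 1/\delta$, both $1/x$ and $\delta^a$ are at most $x^{-a}$.
For $x \geq 1/\delta$, the left-hand side is at most $2(\delta x)^{-a}\delta^a=2x^{-a}$, since $a \leq 1/2$.
\end{proof}

\begin{lemma}\label{high lemma}
If $R \geq q^2$, then $\int_{|\xi| \leq R}|S_{\nu_j}|^{4n+6} \lesssim R^{4n+8}$.
\end{lemma}
\begin{proof}
By \eqref{domination}, the $(2n+3)$-fold convolution power of $\Phi_*\nu_j$ is
\[
\lesssim q^{4n+6}\,(\Phi_*\gamma_0)^{*(n+2)}*(\Phi_*\gamma_1)^{*(n+1)}.
\]
So the two inequalities of Lemma \ref{pair lemma}, followed by Lemma \ref{gauss lemma}, give
\begin{align}\label{mixed}
\int_{|\xi| \leq R}|S_{\nu_j}|^{4n+6}
\lesssim q^{8n+12}\int_{\RR^N}|S_{\gamma_0}(\xi)|^{2n+4}\,W(\delta\xi)^{2n+2}\,d\xi.
\end{align}

Tile $\RR^N$ by cubes $\Omega$ of diameter $1/\delta$.
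Each point of $\supp\gamma_0$ is within $\sqrt{n}\,\delta$ of the corner $z/q$ of its cell, and $\delta q^2 \leq 1$.
So \eqref{moment} and Lemma \ref{count lemma}, with $P=q$ and $Y$ a constant, show that for every $\Omega$,
\begin{align}\label{local}
\int_{\Omega}|S_{\gamma_0}|^{2n+4} \lesssim \delta^{-N}\EE_{n+2}(\gamma_0,\delta)
\lesssim \delta^{-N}q^{-2N+\eta}=q^{(4nN+1)\eta} \leq q^4.
\end{align}

The ordered eigenvalues of a symmetric matrix are $1$-Lipschitz functions of the matrix.
Hence $W(\delta\xi)$ varies by a bounded factor on each $\Omega$.
By the integration formula in eigenvalue coordinates (see, e.g., \cite[Section 2.5]{AGZ}),
\[
\sum_{\Omega}\sup_{\xi \in \Omega}W(\delta\xi)^{2n+2} \lesssim \int_{\RR^N}W^{2n+2}
=c_n\int_{\RR^n}\prod_{i}(1+|\lambda_i|)^{-(2n+2)a}\prod_{i<l}|\lambda_i-\lambda_l|\,d\lambda.
\]
We have $\prod_{i<l}|\lambda_i-\lambda_l| \leq \prod_i(1+|\lambda_i|)^{n-1}$.
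Also $(2n+2)a>n$, because $\eta<1/(2n^2)$.
So the last integral is a finite constant.
Together with \eqref{mixed} and \eqref{local}, this bounds the integral in the lemma by a
constant times $q^{8n+16} \leq R^{4n+8}$.
\end{proof}

We can now prove part (b). We may assume $R \geq 1/\ell_1$.
Choose $j$ with $1/\ell_j \leq R \leq 1/\ell_{j+1}$, and let $i \geq j$.
By \eqref{consistent}, $\nu_i$ and $\nu_j$ can be coupled so that the two points always lie in the same
dyadic cube of side $\ell_{j+1} \leq 1/R$.
Therefore $\EE_{2n+3}(\nu_i,1/R) \leq \EE_{2n+3}(\nu_j,C/R)$, where $C \geq 1$ depends only on $n$.
By \eqref{moment} and Lemmas \ref{low lemma} and \ref{high lemma},
\[
\int_{|\xi| \leq R}|S_{\nu_i}|^{4n+6} \lesssim \int_{|\xi| \leq R}|S_{\nu_j}|^{4n+6} \lesssim R^{4n+8+\eta}.
\]
As $i \to \infty$, $S_{\nu_i} \to \widehat{\mu_V}$ pointwise and boundedly.
Since $\eta \leq \epsilon$, part (b) follows. \qed

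\section{Proof of Proposition \ref{L prop}}\label{L proof}

We will repeatedly move a measure onto finitely many spheres, while changing its energy very little.
The geometric fact we use is that a rotation about a plane does not change distances to points of that plane.

\subsection{Proof of Proposition \ref{L prop}: Approximation}

In this section, a \emph{measure} is a compactly supported finite positive measure on $\RR^{2m}$
with finite $\alpha$-energy, and a \emph{plane} is an affine $m$-plane.
For a difference $\lambda$ of two measures, put
\[
\|\lambda\|^2=c_{2m,\alpha}\int|\widehat{\lambda}(\xi)|^2|\xi|^{\alpha-2m}\,d\xi.
\]
By \eqref{energy}, $\|\lambda\|^2=I_{\alpha}(\lambda)$ when $\lambda$ is positive.
We say that a measure $\lambda'$ is an \emph{$\epsilon$-approximation} of $\lambda$ if it has the same mass,
$\|\lambda'-\lambda\| \leq \epsilon$, and $\supp\lambda'$ lies in the closed $\epsilon$-neighborhood of $\supp\lambda$.
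When approximations are composed, the errors add.

Isometries of $\RR^{2m}$ act on Fourier transforms by orthogonal changes of variable and modulations.
This action is strongly continuous on $L^2(|\xi|^{\alpha-2m}d\xi)$.
Hence any average of $g_*\lambda$ over isometries $g$ sufficiently close to the identity is an
$\epsilon$-approximation of $\lambda$.
In particular, by mollifying, we can approximate any measure by one with bounded density.
Likewise, we can approximate a measure on a plane by one on the same plane that has bounded density
with respect to $m$-dimensional Lebesgue measure.

For a plane $\Pi$, let $G_{\Pi} \cong SO(m)$ be the group of rotations that fix $\Pi$ pointwise.
The orbit $G_{\Pi}x$ is an $(m-1)$-sphere of radius $\dist(x,\Pi)$.
The next lemma is an instance of Maurey's empirical method.

\begin{lemma}\label{sample lemma}
Let $\lambda$ be a measure, and let $\epsilon>0$.
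\begin{enumerate}[(a)]
\item $\lambda$ has an $\epsilon$-approximation that is a finite sum of measures, each supported on a plane.
\item If $\Pi$ is a plane and $\int\dist(x,\Pi)^{-\alpha}\,d\lambda(x)<\infty$, then $\lambda$ has an
$\epsilon$-approximation supported on finitely many orbits $G_{\Pi}x$ with $x \in \supp\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\lambda$ has mass $1$.
In (a), let $G$ be the group of translations by $\RR^m\times\{0\}$. In (b), let $G=G_{\Pi}$.
Let $U$ be a compact neighborhood of the identity in $G$, and let $\omega_x$ be the law of $gx$
when $g$ is distributed according to normalized Haar measure on $U$.
If $U$ is small enough, then $\overline{\lambda}=\int\omega_x\,d\lambda(x)$ satisfies
$\|\overline{\lambda}-\lambda\| \leq \epsilon/2$, and $\omega_x$ is supported within $\epsilon$ of $x$
for all $x \in \supp\lambda$.

We claim that $\int\|\omega_x\|^2\,d\lambda(x)<\infty$.
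In (a), $\|\omega_x\|$ does not depend on $x$, and it is finite because $\alpha<m$.
In (b), $\omega_x$ is at most $C_U$ times the normalized surface measure on $G_{\Pi}x$.
Since $\alpha<m-1$, this gives $\|\omega_x\|^2 \leq C_U'\dist(x,\Pi)^{-\alpha}$, and the claim follows.

Choose $x_1,\ldots,x_l$ independently with law $\lambda$, and put $\lambda'=l^{-1}\sum_i\omega_{x_i}$.
For each $\xi$, the random variable $\widehat{\lambda'}(\xi)$ has mean $\widehat{\overline{\lambda}}(\xi)$
and variance at most $l^{-1}\int|\widehat{\omega_x}(\xi)|^2\,d\lambda(x)$.
So the expectation of $\|\lambda'-\overline{\lambda}\|^2$ is at most $l^{-1}\int\|\omega_x\|^2\,d\lambda(x)$.
For large $l$, some choice of the $x_i$ gives $\|\lambda'-\overline{\lambda}\| \leq \epsilon/2$.
\end{proof}

\subsection{Proof of Proposition \ref{L prop}: Distances}

For two measures, write
\[
H(\lambda,\omega)=\HH\big(\Delta(\supp\lambda,\supp\omega)\big).
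\]
The supports are compact and the covering intervals are open.
So a strict inequality $H(\lambda,\omega)<\epsilon$ survives all sufficiently fine approximations
of $\lambda$ and $\omega$.
Whenever we make finitely many approximations in succession, we take each one fine enough that
the strict inequalities already obtained survive and the total error is as small as required.

\begin{lemma}\label{two lemma}
Let $\lambda$ and $\omega$ be measures, and let $\epsilon>0$.
They have $\epsilon$-approximations $\lambda'$ and $\omega'$ with $H(\lambda',\omega')<\epsilon$.
\end{lemma}
\begin{proof}
We may assume both measures are non-zero.
Suppose first that $\omega$ is supported on a plane $\Pi$.
Mollify $\lambda$, so that it has bounded density.
Since $\alpha<m$, Lemma \ref{sample lemma}(b) applies.
It gives an approximation $\lambda'$ supported on orbits $G_{\Pi}x_1,\ldots,G_{\Pi}x_l$.
If $y \in \Pi$ and $g \in G_{\Pi}$, then $|gx_i-y|=|x_i-y|$. So, for every measure $\omega'$ on $\Pi$,
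\begin{align}\label{pins}
\Delta(\supp\lambda',\supp\omega') \subseteq \bigcup_{i=1}^l\Delta(\{x_i\},\supp\omega').
\end{align}

We now keep $\lambda'$ fixed and modify $\omega$ for $i=1,\ldots,l$ in turn, always staying on $\Pi$.
At step $i$, mollify the current measure along $\Pi$.
Let $\Pi_i$ be the plane through $x_i$ orthogonal to $\Pi$, and let $c_i$ be the point where it meets $\Pi$.
For $y \in \Pi$, we have $\dist(y,\Pi_i)=|y-c_i|$.
Since $\alpha<m$, Lemma \ref{sample lemma}(b) applies with $\Pi_i$.
It gives an approximation supported on finitely many $G_{\Pi_i}$-orbits through points of $\Pi$.
These orbits are spheres in $\Pi$ centered at $c_i$, and the distance to $x_i$ is constant on each of them.
So the $i$-th set on the right of \eqref{pins} is now finite, and in particular its content is less than $\epsilon/l$.
This inequality survives the later steps if they are fine enough.
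After $l$ steps, we have $H(\lambda',\omega')<\epsilon$.

In general, use Lemma \ref{sample lemma}(a) to approximate $\omega$ by $\omega_1+\cdots+\omega_k$,
where each $\omega_i$ is supported on a plane.
For $i=1,\ldots,k$ in turn, apply the case just proved to the current approximation of $\lambda$ and to $\omega_i$.
We end with measures $\lambda'$ and $\omega_1',\ldots,\omega_k'$ such that $H(\lambda',\omega_i')<\epsilon/k$ for all $i$.
Take $\omega'=\sum_i\omega_i'$.
\end{proof}

To pass from two measures to one, we treat pairs of balls one at a time,
as in pattern-avoiding constructions such as Keleti's \cite{keleti}.
List the pairs of disjoint closed balls in $\RR^{2m}$ with rational centers and radii as
$(B_i,B_i')$, $i \geq 1$, so that each pair appears infinitely often.
Let $\lambda_0$ be Lebesgue measure on the unit cube.
We construct probability measures $\lambda_i$ and numbers $\rho_i>0$ such that
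\begin{enumerate}[(i)]
\item $\lambda_i$ is an $\epsilon_i$-approximation of $\lambda_{i-1}$, where
$\epsilon_i=2^{-i}\min\{1,\rho_1,\ldots,\rho_{i-1}\}$,
\item the closed $\rho_i$-neighborhood $K_i$ of $\supp\lambda_i$ satisfies
\[
\HH\big(\Delta(K_i\cap B_i,K_i\cap B_i')\big)<2^{-i}.
\]
\end{enumerate}

Given $\lambda_{i-1}$, choose bounded open sets $U \supseteq B_i$ and $U' \supseteq B_i'$ with disjoint closures.
Apply Lemma \ref{two lemma} to the restrictions of $\lambda_{i-1}$ to $U$ and $U'$, obtaining $\lambda'$ and $\omega'$.
Let $\lambda_i$ be the sum of $\lambda'$, $\omega'$, and the restriction of $\lambda_{i-1}$ to the complement of $U\cup U'$.
If the lemma is applied with $\epsilon$ small enough, then (i) holds, $H(\lambda',\omega')<2^{-i}$, and
\[
B_i\cap\supp\lambda_i \subseteq \supp\lambda', \qquad B_i'\cap\supp\lambda_i \subseteq \supp\omega'.
\]
By compactness, (ii) then holds for all sufficiently small $\rho_i$.

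By (i), the supports of the $\lambda_i$ are uniformly bounded, and so are the norms $\|\lambda_i\|$.
Let $\mu_L \in \mathcal{P}(\RR^{2m})$ be a weak limit of a subsequence, and let $L=\supp\mu_L$.
By \eqref{energy} and Fatou's lemma, $I_{\alpha}(\mu_L)<\infty$.
Since $\sum_{l>i}\epsilon_l \leq \rho_i$, we have $L \subseteq K_i$ for every $i$.
Each pair $(B,B')$ is listed infinitely often, so (ii) gives $\HH(\Delta(L\cap B,L\cap B'))=0$.
These countably many sets, together with $\{0\}$, cover $\Delta(L)$.
Therefore $\HH(\Delta(L))=0$. \qed

\end{document}
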